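# Optimal protection of a weakly pumped Lambda system from low-frequency noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** In artificial atoms, the symmetries that suppress low-frequency noise also weaken the pump transition of a Lambda system. We determine how much noise population transfer can tolerate when the optimization runs over all pulse shapes and phases. Let the noise shift the two excited levels in the ratio $a$, and let $\Omega_p\le\Omega_s$ be the peak pump and Stokes Rabi frequencies. For anticorrelated shifts and an unrestricted Stokes field, the optimal efficiency in time $T$ has an exact strong-noise limit. It grows as $\sin^2[\Omega_pT/(2\sqrt{1+|a|})]$ until it reaches one. For a finite Stokes field the optimal two-photon linewidth is $\Omega_p\Omega_sT$, up to constants and logarithms. For correlated shifts it is of order $\Omega_p^2T$, however strong the Stokes field.

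## 1. Introduction

Three-level control is now well established in superconducting circuits. Stimulated Raman adiabatic passage (STIRAP) [1] has been observed in the ladder configuration [2], and Lambda systems have been engineered in fluxonium [3]. A basic conflict remains. Parity symmetry protects a device from slow noise, but it forbids the pump transition.

Falci et al. [4] and Di Stefano et al. [5] analysed this tradeoff for STIRAP with Gaussian pulses. They found that the two-photon linewidth scales with the pump amplitude for anticorrelated detunings, and with the Stokes amplitude for correlated detunings with $a>1$. Anticorrelated noise, such as charge noise in the Cooper pair box (CPB), thus appeared to be the hard case. Later work introduced chirped fields [6], a two-photon pump [7] and optimized pulses [8]. Time bounds valid for all controls are known for other robust tasks, such as the identity gate [9]. To our knowledge they are not known for this one.

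In atomic spectroscopy, a level can be protected by dressing it with a level of opposite sensitivity [10]. The closest work is that of Finkelstein et al. [11], where a shift $\delta$ is reduced to order $\delta^2/\Omega_s$ by one dressing tone and to $\delta^3/\Omega_s^2$ by two. Comparing these residues with $\Omega_p$ suggests transfer linewidths of order $(\Omega_p\Omega_s)^{1/2}$ and $(\Omega_p\Omega_s^2)^{1/3}$ in a time of order $1/\Omega_p$.

In this work we optimize over all protocols, and find that anticorrelated noise is the favourable case. The results are stated in Sec. 2. In Sec. 3 a sum rule shows that the pump alone limits protection from correlated noise. In Sec. 4 we derive the exact speed limit for anticorrelated noise, and show that static dressing attains it. In Secs. 5 and 6 we treat a finite Stokes field. In a time of order $1/\Omega_p$ we reach a linewidth of order $\Omega_s/\ln^2(2\Omega_s/\Omega_p)$, which is asymptotically larger than the scales above, and we prove that order $\Omega_s$ cannot be exceeded. Section 7 discusses device design, several noise sources and Markovian dephasing, and Sec. 8 concludes.

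## 2. Population transfer with a weak pump

We use the model of Ref. [5] in the linear noise regime. A bias fluctuation $x$ shifts levels $|1\rangle$ and $|2\rangle$ relative to $|0\rangle$ by $\delta=A_1x$ and $a\delta=A_2x$. In the rotating wave approximation,

$$
H=\delta D+V(t),\qquad D=\mathrm{diag}(0,1,a),\qquad V=\tfrac12\big[f_p(t)|2\rangle\langle0|+f_s(t)|2\rangle\langle1|\big]+\text{h.c.}\tag{1}
$$

The fields are arbitrary measurable complex functions on $[0,T]$, with $|f_p|\le\Omega_p$ and $|f_s|\le\Omega_s$. Any diagonal term independent of $\delta$ can be absorbed in their phases, so all detunings and chirps are included.

The state $\psi(\delta,t)$ starts from $|0\rangle$, and the transfer probability is $P=|\psi_1(\delta,T)|^2$. Only the pump connects $|0\rangle$ to $\psi_\perp=(\psi_1,\psi_2)$, so

$$
\|\psi_\perp\|\le\Omega_pt/2,\qquad|\psi_0-1|\le\Omega_p^2t^2/8.\tag{2}
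$$

**First result: the optimal efficiency.** Let the noise be $\delta+\xi(t)$. Here $\delta$ is a static centred Gaussian of variance $\sigma^2$, and $\xi$ is any independent process with integrable paths. Let $\eta^*$ be the supremum of the mean of $P$ over all pulses and all finite $\Omega_s$. For $a<0$ define

$$
p=\frac1{1+|a|},\qquad\omega=\frac{\sqrt p\,\Omega_p}2,\qquad\eta_\infty=\sin^2\!\big[\min(\omega T,\pi/2)\big].\tag{3}
$$

We will prove that

$$
\eta_\infty\le\eta^*\le\eta_\infty+\frac{14}{\sqrt p}\,\frac{\Omega_p}\sigma\ln^{3/2}\frac\sigma{\Omega_p}\qquad(a<0),\tag{4}
$$

$$
\eta^*\le\sqrt{\frac\pi8}\;\frac{\Omega_p^2T}{a\sigma}\qquad(a>0).\tag{5}
$$

The upper bound in (4) assumes $\sigma\ge3\Omega_p$, and the other bounds hold for every $\sigma$. Thus for $a<0$ the shortest time that allows unit efficiency under arbitrarily strong noise is exactly

$$
T_0=\pi\sqrt{1+|a|}\,/\,\Omega_p .
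$$

For $a>0$ no finite time suffices.

For each realization of $\xi$, the term $\xi(t)D$ can be absorbed in the phases of the fields. It is therefore enough to prove the upper bounds for $\xi=0$.

**Second result: the optimal linewidth.** Let $\delta$ be static and fix $0<\epsilon\le1/2$. Let $T^*$ be the infimum of the durations for which some pulses give $P\ge1-\epsilon$ for all $|\delta|\le W$. Put $R=\Omega_s/\Omega_p\ge1$ and $u=W/\Omega_s$. Then, for all $W>0$,

$$
c\Big(1+\frac W{\Omega_p}\Big)\le\Omega_pT^*\le C\Big(1+\frac W{\Omega_p}\Big)\qquad(a>0),\tag{6}
$$

$$
c\Big(1+\frac u{\ln(2+u)}\Big)\le\Omega_pT^*\le C\big(1+u\ln^22R\big)\qquad(a<0).\tag{7}
$$

Throughout, $c$ and $C$ denote positive constants that depend at most on $a$ and $\epsilon$. These bounds say that correlated noise competes with the weak field, while anticorrelated noise competes with the strong one.

## 3. A sum rule and the limit for correlated noise

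Write $D=\mathrm{diag}(d_0,d_1,d_2)$, and suppose that $d_j$ is strictly the largest or strictly the smallest entry. Let $U(t,s)$ be the propagator, $\tilde U=e^{id_j\delta(t-s)}U(t,s)$ and $S(\delta)=\langle j|\tilde U|j\rangle$. Then

$$
\int_{\mathbb R}2\,\mathrm{Re}\,[1-S(\delta)]\,d\delta=2\pi\sum_{k\ne j}\frac1{|d_j-d_k|}\int_s^t|V_{jk}|^2dt'.\tag{8}
$$

This is a variant of the trace formulas of inverse scattering and pulse design [12]. We give a direct proof.

Let $d_j$ be the largest entry; the other case follows by reversing the signs of $D$ and $\delta$. Put $g_k=d_j-d_k$. The vector $\chi=\tilde U|j\rangle$ is entire in $\delta$, and its norm does not increase in time when $\mathrm{Im}\,\delta\ge0$. For $\delta=i\nu$ with $\nu>0$, and $k\ne j$,

$$
\chi_k(t)=-i\int_s^te^{-\nu g_k(t-t')}(V\chi)_k\,dt'=O(1/\nu).
$$

Since $V_{jj}=0$, it follows that $\chi_j=1+O(1/\nu)$. Substituting back gives $\nu\chi_k\to-iV_{kj}/g_k$ in $L^2$ as $\nu\to\infty$. Hence

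$$
\nu[1-S(i\nu)]\to\sum_{k\ne j}g_k^{-1}\int_s^t|V_{jk}|^2dt' .
$$

The function $\mathrm{Re}(1-S)$ is bounded, nonnegative and harmonic in the upper half plane. Poisson's formula gives

$$
\nu\,\mathrm{Re}[1-S(i\nu)]=\frac1\pi\int\frac{\nu^2}{\nu^2+\delta^2}\,\mathrm{Re}[1-S(\delta)]\,d\delta ,
$$

and monotone convergence proves (8).

By unitarity, $2\,\mathrm{Re}(1-S)$ is the squared norm of column $j$ of $\tilde U-1$, and also of row $j$. For $a>0$ we may take $j=0$, a level that is coupled only by the pump. Therefore

$$
\int P\,d\delta\le\frac{\pi\Omega_p^2T}{2a}.\tag{9}
$$

Multiplying by the maximum of the Gaussian density proves (5). Equation (2) gives $\Omega_pT^*\ge1$, and together with (9) this proves the lower bound in (6). In particular, the growth of the linewidth with $\Omega_s$ found in Ref. [5] for $a>1$ must saturate.

For $a<0$ the entry $d_0$ lies between the other two, and (8) does not apply to it. It applies instead to $j=1$. With $z(\delta,t)=e^{i\delta t}\psi_1(\delta,t)$, the row form gives

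$$
\int|z(\delta,t)-z(\delta,s)|^2d\delta\le2\Omega_s^2|t-s|.\tag{10}
$$

## 4. Optimal protection against anticorrelated noise

We need a standard averaging estimate. If $H_I$ generates $U_I$ and $A(t)=\int_{t_0}^tH_I\,dt'$, integration by parts gives $U_I-1=-iAU_I+\int AH_IU_I\,dt'$. Thus

$$
\|U_I-1\|\le\sup_t\|A(t)\|\,\Big(1+\int\|H_I\|\,dt\Big).\tag{11}
$$

*A protocol that attains $\eta_\infty$.* We use the protected dressed state of Refs. [10, 11] and its orthogonal partner,

$$
|\phi\rangle=\sqrt{1-p}\,|1\rangle-\sqrt p\,|2\rangle,\qquad|\bar\phi\rangle=\sqrt p\,|1\rangle+\sqrt{1-p}\,|2\rangle .
$$

By the choice of $p$, $\langle\phi|D|\phi\rangle=0$. A constant Stokes field and static detunings produce the term $\Lambda|\bar\phi\rangle\langle\bar\phi|$, where $\Omega_s=2\Lambda\sqrt{p(1-p)}$. With a constant pump the Hamiltonian is $H_d+H_c$, where

$$
H_d=-\omega\big(|\phi\rangle\langle0|+\text{h.c.}\big)+\Lambda'|\bar\phi\rangle\langle\bar\phi|,\qquad\Lambda'=\Lambda+(1+a)\delta,
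$$

$$
H_c=|\bar\phi\rangle\Big(\tfrac12\sqrt{1-p}\,\Omega_p\langle0|+\sqrt{|a|}\,\delta\,\langle\phi|\Big)+\text{h.c.}
$$

Under $H_d$ alone the population of $|\phi\rangle$ is $\sin^2\omega t$, whatever the noise. We apply these fields for a time $\min(T_0,T-t_f)$. A resonant Stokes pulse of duration $t_f=2\arcsin(\sqrt p)/\Omega_s$ then rotates $|\phi\rangle$ into $|1\rangle$.

Fix any integrable noise path. In the interaction picture of $H_d$, the term $H_c$ becomes $e^{i\Lambda t}M(t)+\text{h.c.}$, where $M$ is integrable and independent of $\Lambda$. By the Riemann–Lebesgue lemma its primitive tends to zero uniformly as $\Lambda\to\infty$. By (11) its effect vanishes. The noise accumulated during $t_f$ vanishes too. Hence $P\to\eta_\infty$ for every path, and dominated convergence proves the lower bound in (4).

For static $\delta$ the error can be made explicit. Let $v=\|H_c\|=[\,|a|\delta^2+(1-p)\Omega_p^2/4\,]^{1/2}$. During the first stage $\|H\psi\|=\Omega_p/2$ is conserved, so $|\langle\bar\phi|\psi\rangle|\le(v+\Omega_p/2)/|\Lambda'|$. This amplitude feeds the other two components with coupling $v$. In the final pulse, the traceless part of the noise has norm $|\delta|/2p$ and acts for a time $t_f\le\pi\sqrt p/\Omega_s$. For $T=T_0+t_f$ we obtain

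$$
\sqrt{1-P}\le\frac{(1+vT_0)(v+\Omega_p/2)}{|\Lambda'|}+\frac{\pi|\delta|}{2\sqrt p\,\Omega_s}.\tag{12}
$$

At fixed $a$ and large $R$, this is small for $|\delta|\ll\sqrt{\Omega_p\Omega_s}$.

*No protocol does better.* Dressing reduces the pump coupling by $\sqrt p$. We now show that no time-dependent control can avoid this loss.

As in the phase-graph picture of magnetic resonance [13], we Fourier transform in the noise variable. With $w$ the Gaussian density of $\delta$, set

$$
\Psi(y,t)=(2\pi)^{-1/2}\int e^{i\delta y}\sqrt{w(\delta)}\,\psi(\delta,t)\,d\delta .
$$

This is a normalized Schwartz function of $y$, and $\partial_t\Psi+D\partial_y\Psi=-iV\Psi$. Therefore

$$
\partial_t|\Psi|^2+\partial_y\big(|\Psi_1|^2+a|\Psi_2|^2\big)=0.\tag{13}
$$

The three components move with velocities $0$, $1$ and $a$. Initially $|\Psi|^2$ is a Gaussian of standard deviation $1/(2\sigma)$, which is narrow for strong noise. Excited amplitude can build up coherently only if it stays near $y=0$. Its mean velocity must then vanish, which leaves a fraction $p$ of it in $|2\rangle$.

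A localized virial identity of Morawetz type [14] makes this precise. Put

$$
\alpha=\Omega_p/\sigma\le1/3,\qquad\ell=\sigma^{-1}\sqrt{\ln(1/\alpha)} .
$$

We may assume $\omega T+\alpha\le\pi/2$, since otherwise $\eta_\infty\ge1-\alpha^2$ and the upper bound in (4) is trivial. Define

$$
N_j=\int_{-\ell}^\ell|\Psi_j|^2dy,\qquad r=\sqrt{N_0},\qquad G=\int g(y)|\Psi|^2dy,
$$

where $g(y)=y$ on $[-\ell,\ell]$ and $g(y)=\ell\,\mathrm{sgn}\,y$ outside.

Equation (13) gives $\dot G=N_1+aN_2$. Hence

$$
N_2=p\,(N_1+N_2-\dot G)\le p\,(1-r^2-\dot G).\tag{14}
$$

The component $\Psi_0$ does not move, so $r$ is Lipschitz and $|\dot r|\le\frac12\Omega_p\sqrt{N_2}$ almost everywhere. With (14), this gives $r^2+\dot r^2/\omega^2\le1-\dot G$.

Let $\beta=\omega t+\alpha$. Then

$$
r\cos\beta-\frac{\dot r}\omega\sin\beta\le\frac12\Big(1+r^2+\frac{\dot r^2}{\omega^2}\Big)\le1-\frac{\dot G}2,
$$

which can be rewritten as

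$$
\frac d{dt}\,\frac{r-\cos\beta}{\sin\beta}\ge\frac{\omega\,\dot G}{2\sin^2\beta}.\tag{15}
$$

It remains to bound the initial value and the right side. The Gaussian tail bound gives $r(0)\ge1-e^{-2\sigma^2\ell^2}=1-\alpha^2$, so the quotient on the left starts above $-2\alpha$. By symmetry $G(0)=0$. Equation (2) and Plancherel's theorem then give

$$
|G|\le\ell\,\big(\|\Psi_\perp\|^2+2\|\Psi_0(t)-\Psi_0(0)\|\big)\le\tfrac12\ell\,\Omega_p^2t^2\le\frac{5\ell}p\sin^2\beta .
$$

Integrating by parts,

$$
\Big|\int_0^T\frac{\omega\dot G\,dt}{2\sin^2\beta}\Big|\le\frac{5\omega\ell}p\Big(\frac12+\ln\frac1{\sin\alpha}\Big)\le\frac{4\alpha}{\sqrt p}\ln^{3/2}\frac1\alpha .
$$

We integrate (15) and use $\cos(\omega T+\alpha)\ge\cos\omega T-\alpha$. The result is

$$
r(T)\ge\cos\omega T-\frac{7\alpha}{\sqrt p}\ln^{3/2}\frac1\alpha .
$$

The mean efficiency is at most $1-\|\Psi_0(T)\|^2\le1-r(T)^2$. This completes the proof of (4).

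## 5. The limit set by a finite Stokes field

We now prove the lower bound in (7). The idea is that amplitude returning to $y=0$ must be turned around by the Stokes field, and (10) limits how often this can happen.

Consider a successful protocol. Since $\Omega_pT\ge1$, we may assume $u>2$. Equation (10) on $[0,T]$ gives

$$
T\ge h_0:=W/(2\Omega_s^2).
$$

Let $F_j(t)=(2W)^{-1}\int_{-W}^W\psi_j\,d\delta$. In this section $\|\cdot\|$ is the norm of $L^2[0,T]$. We have $\dot F_0=-if_p^*F_2/2$, $F_0(0)=1$ and $|F_0(T)|\le\sqrt\epsilon$. Thus

$$
1-\sqrt\epsilon\le\tfrac12\Omega_p\sqrt T\,\|F_2\|.\tag{16}
$$

The function $(2W)^{-1}\int_{-W}^We^{i\delta y}\psi\,d\delta$ also obeys (13). Its components at $y=0$ are the $F_j$, and its squared modulus integrates over $y$ to $\pi/W$. Integrating (13) over $y>0$ and over time gives

$$
|a|\,\|F_2\|^2\le\|F_1\|^2+\pi/W\le\|F_1\|^2+2\pi T/u^2.\tag{17}
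$$

To bound $F_1$ we use the dyadic method of Rademacher and Menshov [15]. Put $h_n=2^{-n}h_0$ and $t_n=h_n\lfloor t/h_n\rfloor$, and define

$$
F^{(n)}(t)=\frac1{2W}\int_{-W}^We^{-i\delta t}z(\delta,t_n)\,d\delta .
$$

At most $2T/h_n$ cells of length $h_n$ meet $[0,T]$. On each of them $t_n$ is constant, and so is $t_{n-1}$ for $n\ge1$. On each cell we apply Plancherel's identity,

$$
\int_{\mathbb R}\Big|\frac1{2W}\int_{-W}^We^{-i\delta t}k(\delta)\,d\delta\Big|^2dt=\frac\pi{2W^2}\int_{-W}^W|k|^2d\delta .
$$

For $n=0$ we use $|z|\le1$. For $n\ge1$ we use (10), with $|t_n-t_{n-1}|\le h_n$. Summing over cells,

$$
\|F^{(0)}\|^2\le4\pi T/u^2,\qquad\|F^{(n)}-F^{(n-1)}\|^2\le2\pi T/u^2 .
$$

We stop at $J=\lceil2\log_2u\rceil$, where $h_J\le1/W$. The Cauchy–Schwarz inequality and (10) give

$$
\|F_1-F^{(J)}\|^2\le T\Omega_s^2h_J/W\le T/u^2 .
$$

Adding these $J+2$ terms yields $\|F_1\|\le C\sqrt T\,(\ln u)/u$. Equations (16) and (17) then give $\Omega_pT\ge c\,u/\ln u$, as claimed.

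## 6. An echo protocol approaching the limit

To prove the upper bounds we adapt two ideas from magnetic resonance: the accumulation of many small rotations, and refocusing by pairs of chirped inversions [16]. Here the rotations and the inversions act on different transitions.

*The elementary pulses.* Consider two levels with Hamiltonian $\Delta|e\rangle\langle e|+\frac12(f|e\rangle\langle g|+\text{h.c.})$, driven by the Demkov–Kunike pulse [17]

$$
f(t)=\Omega\,\mathrm{sech}(t/\tau)\,e^{iB\tau\ln\cosh(t/\tau)} .
$$

Given $b,\lambda>0$ and $\tau\ge\max(1,\lambda)/b$, we choose $B=b+\lambda/(\pi\tau)$ and $\Omega^2=B^2-b^2$. Then $\Omega^2\le\lambda b/\tau$.

Let $Y\in SU(2)$ be the interaction-picture propagator over the whole time axis. In the variable $[1+\tanh(t/\tau)]/2$, the amplitude of $|g\rangle$ is the hypergeometric function with upper parameters $-i\tau(B\pm b)/2$ and lower parameter $\frac12+i\tau(\Delta-B)/2$. Gauss's formula gives the known result

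$$
Y_{gg}=\frac{E(B)}{E(b)},\qquad E(s)=\Gamma\big(\tfrac12+\tfrac{i\tau}2(\Delta+s)\big)\,\Gamma\big(\tfrac12+\tfrac{i\tau}2(\Delta-s)\big).
$$

Write $\ln Y_{gg}=\int_b^B(E'/E)\,ds$. At $\frac12+iy$, the function $\Gamma'/\Gamma$ has imaginary part $\frac\pi2\tanh\pi y$ and real part $\ln(1+|y|)+O(1)$. For $|\Delta|\le b/2$, both $s\pm\Delta$ are at least $b/2$ and their ratio lies in $[1/3,3]$. Hence

$$
\lambda\tanh(\pi\tau b/4)\le-\ln|Y_{gg}|^2\le\lambda,\qquad\arg Y_{gg}=O(\lambda).\tag{18}
$$

All $O(\cdot)$ constants in this section are absolute.

Now truncate the pulse to $|t|\le L\tau$, with $L\ge1$. In each tail the instantaneous detuning $|\Delta+B\tanh(t/\tau)|$ exceeds $b/4$ and increases with $|t|$, while $|f|$ decreases. Integration by parts gives $\sup\|A\|=O(\Omega e^{-L}/b)$. Also $\int\|H_I\|dt\le\Omega\tau e^{-L}$. By (11), the truncation changes $Y$ by

$$
O\big(e^{-L}\min(1,\sqrt\lambda)+\lambda e^{-2L}\big).\tag{19}
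$$

Equations (18) and (19) provide two pulses, each valid for all $|\Delta|\le W'$.

1. **An inversion** with amplitude at most $\bar\Omega$. Take $\lambda=4L$, $b=\max(2W',\bar\Omega)$ and $\tau=\lambda b/\bar\Omega^2$. The duration is $8L^2b/\bar\Omega^2$, and the diagonal entries of the propagator are $O(e^{-L})$.

2. **A small rotation** with parameter $\theta\le1$ and duration $t_p\ge K^2/W'$, where $K\ge1$. Take $\lambda=\theta^2$, $b=2W'$ and $\tau=t_p/(2K)$, and truncate at $|t|=K\tau$. The amplitude is at most $2\theta\sqrt{KW'/t_p}$. The interaction-picture propagator is $Q+O(\theta e^{-K}+\theta^2)$, where $Q=e^{-i\theta\,\mathbf n\cdot\boldsymbol\sigma}$ and $\mathbf n(\Delta)$ is an equatorial unit vector. Shifting the time origin only rotates $\mathbf n$ in the equatorial plane.

We set $W'=(1+|a|)W$, which covers both transitions. A pump inversion followed by a Stokes inversion, with $\bar\Omega=\Omega_p$ and $L$ fixed by $\epsilon$, proves the upper bound in (6).

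*The sequence for $a<0$.* One cycle consists of:

1. a small pump rotation of duration $t_p$;
2. a delay $s_2$;
3. a Stokes inversion with $\bar\Omega=\Omega_s$, of duration $t_s$;
4. a delay $s_1$;
5. the same inversion with the sign of the field reversed.

On $\mathrm{span}\{|1\rangle,|2\rangle\}$ the two inversions equal $\pm e^{-i(1+a)\delta t_s/2}X+O(e^{-L})$. Here $X\in SU(2)$ is off-diagonal, so $X^2=-1$ and its $\delta$-dependent phases cancel.

Apart from the pump rotation, the cycle therefore leaves $|0\rangle$ fixed and returns $|2\rangle$ to itself, up to $O(e^{-L})$, with the factor

$$
\exp\big\{-i\delta\,[\,a(t_p+s_2)+(1+a)t_s+s_1\,]\big\}.
$$

Because $a<0$, the bracket vanishes for suitable delays $0\le s_1,s_2\le C(t_p+t_s)$. With these delays, the cycle acts on vectors in $\mathrm{span}\{|0\rangle,|2\rangle\}$ as $Q$, with error $O(e^{-L}+\theta e^{-K}+\theta^2)$.

We apply $N$ cycles with $\theta=\pi/(2N)$. For every $|\delta|\le W$, $Q^N|0\rangle$ equals $|2\rangle$ up to a phase. A last inversion moves the population to $|1\rangle$. Errors of unitary steps add, so

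$$
\sqrt{1-P}=O\big(Ne^{-L}+e^{-K}+1/N\big).\tag{20}
$$

For an integer $K\ge2$, choose

$$
L=K+\ln R,\qquad t_p=\max(t_s,K^2/W'),\qquad N=\max\Big(K,\Big\lceil\frac\pi{\Omega_p}\sqrt{\frac{KW'}{t_p}}\,\Big\rceil\Big).
$$

The pump amplitude is then at most $\Omega_p$. Since $t_p\ge16W'/\Omega_s^2$, we have $N\le3KR$. The error (20) is thus $O(Ke^{-K}+1/K)$, which is below $\sqrt\epsilon$ for a $K$ that depends only on $\epsilon$.

To bound the duration, first let $W\ge\Omega_p$. Since $t_s\le CL^2(1+u)/\Omega_s$,

$$
\Omega_pT\le C\,\Omega_pNt_p\le C\big(\Omega_pt_p+\sqrt{Wt_p}\big)\le C\Big[1+\frac{L^2}R(1+u)+L\sqrt u+Lu\Big].
$$

Now $L^2/R\le C$ and $2L\sqrt u\le1+L^2u$, so $\Omega_pT\le C(1+u\ln^22R)$. For $W<\Omega_p$ we use the sequence designed for $W=\Omega_p$, which has $\Omega_pT\le C$. This completes the proof of (7). For $u\ge1$ the same estimate needs only one power of $\ln2R$.

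## 7. Implications for design and the role of non-Markovianity

For charge noise in the CPB, the STIRAP figure of merit of Refs. [4, 5] is $n_{02}/\sigma$, where $n_{02}$ is the pump matrix element. With a sufficiently strong Stokes field, Eq. (4) replaces it by

$$
\frac1{T_0}\propto n_{02}\sqrt{\frac{|A_1|}{|A_1|+|A_2|}}\,,
$$

which does not contain the noise strength. Equations (7) and (12) say how strong the Stokes field must be. For example, $a=-20$ gives $T_0\approx14.4/\Omega_p$, and the population of $|2\rangle$ stays below 5% in the strong-Stokes limit. The whole transfer is then shorter than the width $15/\Omega_p$ of one Gaussian pulse in Ref. [5].

The exact limit extends to more levels and several noise sources. Let level $j$ be shifted by $\mathbf d_j\cdot\mathbf x$, where $\mathbf d_0=0$ and $\mathbf x$ has independent centred Gaussian components of variance $\sigma^2$. Let only the pump act on $|0\rangle$, and allow arbitrary bounded controls among the other levels. Then $\eta^*\to\eta_\infty$ as $\sigma\to\infty$, with $p$ in (3) replaced by

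$$
p=\max\Big\{q_2:\ q_j\ge0,\ \sum_{j\ge1}q_j=1,\ \sum_{j\ge1}q_j\mathbf d_j=0\Big\}.\tag{21}
$$

We set $p=0$ if the constraints cannot be met.

For the lower bound, repeat the protocol of Sec. 4 with $|\phi\rangle=\sum_j\sqrt{q_j}|j\rangle$ and the dressing $\Lambda(1-|0\rangle\langle0|-|\phi\rangle\langle\phi|)$.

For the upper bound, take any $p'>p$. Linear programming duality gives a vector $\mathbf k\ne0$ such that $p'(1-\mathbf k\cdot\mathbf d_j)$ is at least $1$ for $j=2$ and nonnegative for the other $j\ge1$. Write $\mathbf x=\delta\,\mathbf k+\mathbf x_\perp$ with $\mathbf x_\perp\perp\mathbf k$, and condition on $\mathbf x_\perp$. Then $\dot G=\sum_j(\mathbf k\cdot\mathbf d_j)N_j$, so $N_2\le p'(1-r^2-\dot G)$. The argument following (14) applies with $p'$. Let $\sigma\to\infty$ and then $p'\to p$.

Immunity to strong noise therefore requires the origin to lie in the convex hull of the excited-level sensitivities. With only three levels, all strong sources must share the same nonpositive ratio $a$.

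The protection also requires the noise to have memory. Consider Markovian dephasing with the same structure, $\dot\rho=-i[V,\rho]-\frac\gamma2[D,[D,\rho]]$. The coherences $\zeta=(\rho_{10},\rho_{20})$ obey

$$
\dot\zeta=-\big(iV_\perp+\tfrac\gamma2D_\perp^2\big)\zeta-\tfrac i2f_p\,(\rho_{00}-\rho_\perp)|2\rangle,
$$

where $\perp$ denotes the excited block. The source term has norm at most $\Omega_p/2$, so $\|\zeta\|\le\Omega_p/[\gamma\min(1,a^2)]$. Since $|\dot\rho_{00}|\le\Omega_p\|\zeta\|$, every protocol satisfies

$$
\rho_{11}(T)\le\frac{\Omega_p^2T}{\gamma\min(1,a^2)} .
$$

Strong Markovian dephasing thus prevents transfer for either sign of $a$, in contrast with (4).

## 8. Conclusions

The tradeoff between pump coupling and low-frequency noise is unavoidable when the level shifts are correlated. When they are anticorrelated, a strong Stokes field removes it, at the exact cost of a factor $\sqrt{1+|a|}$ in time. With a finite Stokes field, the optimal linewidth exceeds the pump-limited value by $\Omega_s/\Omega_p$, up to constants and logarithms. We have not determined whether the logarithms in (7) are necessary.

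These results concern the model (1) and its multilevel extension. In a real device, anharmonicity limits $\Omega_s$, while relaxation, band curvature and drive-amplitude noise add errors that require a separate analysis.
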